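\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\An}{\mathscr{A}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ini}{\operatorname{in}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
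\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[The fundamental principle for analytic families]{The fundamental principle and linear topological invariants for analytic families of differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the existence theorem and the fundamental principle of Ehrenpreis, Malgrange and Palamodov to arbitrary systems $P(y,D_x)u=f$ on $Y\times X$, where $X$ is convex and the coefficients are real analytic functions of the parameter $y\in Y$. The order, the rank and the strength of the system may vary with $y$. In particular, we prove:
\begin{itemize}
\item[$(i)$] If $f$ is a distribution of locally finite order in $y$, the algebraic compatibility conditions suffice for solvability. The zero solutions in this class are integrals of exponentials.
\item[$(ii)$] A complex that is exact for each value of $y$ is exact with smooth and with distributional dependence on $y$, and its smooth kernel satisfies $(\Omega)$.
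\item[$(iii)$] If $Y$ is connected, every non-zero scalar operator $P(y,D_x)$ is surjective on $\D'(Y\times X)$, and its kernel satisfies (P$\Omega$).
\end{itemize}
The order restriction in $(i)$ can be dropped for one parameter, but not for two. Statement $(ii)$ fails for smooth coefficients, and without exactness the range on smooth functions need not be closed.
\end{abstract}

\maketitle

\section{Introduction}
This article is concerned with the parameter dependence of solutions of systems of differential equations with constant coefficients when the system itself varies with the parameter. Throughout, $Y\subseteq\R^n$ and $X\subseteq\R^d$ are non-empty open sets and $X$ is convex. We write $\An(Y)$ for the ring of complex-valued real analytic functions on $Y$. A matrix $P\in\An(Y)[\xi_1,\dots,\xi_d]^{p\times q}$ defines an operator $P(y,D)$ on $Y\times X$, where $D=-i\partial/\partial x$. The equation
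\begin{equation}\label{eq}
P(y,D)u=f
\end{equation}
can only be solvable if $f$ is \emph{compatible}, that is, if $r(y,D)f=0$ on $U\times X$ whenever $U\subseteq Y$ is open and $r\in\An(U)[\xi]^{1\times p}$ satisfies $rP=0$.

\begin{question}\label{question}\mbox{}
\begin{itemize}
\item[$(i)$] Is \eqref{eq} solvable for every compatible distribution $f$?
\item[$(ii)$] Suppose that a family of complexes is exact for each fixed $y$. Can the solutions be chosen to depend on $y$ in the same way as the data?
\end{itemize}
\end{question}

Two extreme cases of $(i)$ are classical. If there is no variable $x$, it is the division problem for distributions, solved by \L ojasiewicz \cite{Loj} and Malgrange \cite{MalI}. If there is no variable $y$, it is answered by the theorem of Ehrenpreis, Malgrange and Palamodov \cite{Ehr,MalB,Pal}.

Earlier work on $(ii)$ follows two lines. The first deals with a single operator that varies with the parameter and vanishes for no value of it. Tr\`eves obtained smooth families of fundamental solutions and of solutions, and showed that holomorphic families of fundamental solutions require constant strength \cite{Tr1,Tr2,Tr3}. Mantlik \cite{Man} solved the global holomorphic problem under that assumption. In the second line the operator is fixed, and the problem is translated into linear topological invariants of its kernel \cite{Vogt83,BD06,BD08,Dom}. For a scalar operator on a convex set, Bonet and Doma\'nski \cite{BD06} proved (P$\Omega$) for the distributional kernel, and Debrouwere and Kalmes \cite{DK} deduced $(\Omega)$ for the smooth kernel; see \cite{DK2,CK} for later developments. This second approach uses that the operator is a tensor product with the identity in the parameter, which is not so for \eqref{eq}.

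We treat arbitrary analytic families of systems. Let $\GG$ stand for $\E$ or $\D'$. We denote by $\D'_f(Y;\GG(X))\subseteq\D'(Y\times X)$ the space of linear maps $\D(Y)\to\GG(X)$ whose restriction to $\D(L)$, for each compact $L\subseteq Y$, is continuous for some $C^N$-norm. For $\GG=\D'$ this space contains all distributions of finite order and all continuous families $Y\to\D'(X)$. Our main result unites the division theorem and the fundamental principle.

\begin{theorem}\label{main}
Let $P\in\An(Y)[\xi]^{p\times q}$ be arbitrary.
\begin{itemize}
\item[$(i)$] For every compatible $f\in\D'_f(Y;\GG(X))^p$, equation \eqref{eq} has a solution in $\D'_f(Y;\GG(X))^q$.
\item[$(ii)$] If $u\in\D'_f(Y;\GG(X))^q$ and $P(y,D)u=0$, there is $g\in\D'(Y\times\CC^d)^q$ with
\[
P(y,\zeta)g=0,\qquad u(y,x)=\int_{\CC^d}e^{ix\cdot\zeta}g(y,\zeta).
\]
The integral is the limit in $\D'(Y\times X)^q$, as $R\to\infty$, of the integrals cut off by $\chi(\zeta/R)$, where $\chi\in\D(\CC^d)$ equals $1$ near $0$.
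\end{itemize}
\end{theorem}

The next result answers Question \ref{question}$(ii)$ for smooth and distributional dependence. By the theorem without parameters, its hypothesis says that, for each fixed $y$, the range of $P(y,D)$ on $\E(X)^q$ is the kernel of $Q(y,D)$.

\begin{theorem}\label{exact}
Let $P,Q$ be matrices over $\An(Y)[\xi]$. Suppose that for each $y\in Y$ the rows of $Q(y,\xi)$ generate the $\CC[\xi]$-module of relations between the rows of $P(y,\xi)$. Let $\F$ be one of the spaces
\[
\E(Y\times X),\qquad \E(Y;\D'(X)),\qquad \D'(Y\times X).
\]
Then \eqref{eq} has a solution $u\in\F^q$ for every $f\in\F^p$ with $Q(y,D)f=0$. Moreover, the kernel of $P(y,D)$ in $\E(Y\times X)^q$ satisfies $(\Omega)$.
\end{theorem}

For a scalar $P$ independent of $y$ we recover the results of \cite{BD06,DK} quoted above. For distributions of unrestricted order, the answer to Question \ref{question}$(i)$ depends on the number of parameters.

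\begin{theorem}\label{dist}\mbox{}
\begin{itemize}
\item[$(i)$] If $Y$ is connected and $0\neq P\in\An(Y)[\xi]$, then $P(y,D)$ is surjective on $\D'(Y\times X)$ and its kernel satisfies \emph{(P$\Omega$)}.
\item[$(ii)$] If $n=1$, then \eqref{eq} is solvable in $\D'(Y\times X)^q$ for every matrix $P$ and every compatible $f\in\D'(Y\times X)^p$.
\item[$(iii)$] If $n,d\geq2$, the conclusion of $(ii)$ is false for all $Y$ and $X$.
\end{itemize}
\end{theorem}

We are not aware of earlier results of this kind for general families of overdetermined systems, or for scalar families that may vanish identically at some parameter values.

Section \ref{sect-prelim} collects the results that we quote. In Section \ref{sect-res} we resolve the relevant spaces by weighted $\db$-complexes and prove Theorem \ref{main}. The idea of combining a $\db$-resolution with division of distributions is due to Malgrange \cite{MalB}. Theorem \ref{exact} is proved in Section \ref{sect-exact}. Its key ingredient is a quantitative form of Douady's privileged polydiscs \cite{Dou}: exactness for each $y$ forces local homotopy operators to obey polynomial bounds at infinity, locally uniformly in $y$. Section \ref{sect-dist} contains the proof of Theorem \ref{dist} and two examples concerning the hypotheses of Theorem \ref{exact}.

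\section{Preliminaries}\label{sect-prelim}
Our notation for distributions and locally convex spaces is that of \cite{HorI,MV}. We put $\br{\zeta}=(1+|\zeta|^2)^{1/2}$. Since $P(y,D)$ commutes with partitions of unity in $y$, all our solvability statements are local in $y$. We shall therefore work on a compact cube $L\subseteq Y$ with interior $U$ and side length less than $2\pi$, which we also regard as a subset of $\TT=(\R/2\pi\Z)^n$.

\subsection{Analytic functions}\label{sub-an}
The ring $A$ of germs of analytic functions near $L$ is a Noetherian domain \cite{Fri}. By Taylor's formula, the ideal of a point $y\in L$ is generated by the coordinates centered at $y$, and the corresponding completion is the ring of formal power series. Comparing completions \cite[Theorem 22.4]{Mat}, we see that the ring of real analytic germs at any point $(y,\zeta)\in L\times\CC^d$ is flat over $A[\xi]$.

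Let $\CC_y$ be the residue field of $A$ at $y$. Then $\Tor_i^A(\cdot,\CC_y)$ is the Koszul homology of the centered coordinates. Hence Nakayama's lemma and \cite[Theorem 16.5]{Mat} show that, for a finitely generated $A[\xi]$-module $M$ and $i\in\{0,1\}$,
\begin{equation}\label{rigid}
\Tor_i^A(M,\CC_y)=0\ \Longrightarrow\ \Tor_j^A(M,\CC_y)=0\quad\text{for all }j\geq i.
\end{equation}

The globally subanalytic sets include the semialgebraic sets and the graphs of elements of $A$ over $L$. They are stable under first order definitions, and a globally subanalytic function on $[1,\infty)$ is bounded by a polynomial near infinity \cite{DM}.

\subsection{Division of distributions}
We use Malgrange's theorem in the following form.
\begin{theorem}\label{division}\cite[Chapter VII]{MalI}
Let $b_1,\dots,b_p$ be analytic functions and $g_1,\dots,g_p$ distributions on a real analytic manifold. Suppose that $\sum r_ig_i=0$ for every local analytic relation $\sum r_ib_i=0$. Then there is a distribution $v$ with $b_iv=g_i$ for all $i$.
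\end{theorem}

\subsection{The $\db$-equation}
By a form of degree $r$ we mean a $(0,r)$-form on $\CC^d$. Forms of degree $d$ are identified with their coefficient, and forms of negative degree are zero. For forms of complementary degrees, $\br{g,\omega}$ is the integral of $g\wedge\omega$ with respect to Lebesgue measure.

\begin{theorem}\label{hor}\cite[Theorem 4.4.2]{HorSCV}
Let $\phi$ be plurisubharmonic on $\CC^d$ and let $\omega$ be a $\db$-closed form of positive degree with $e^{-\phi}\omega\in L^2$. Then $\omega=\db\omega'$ for some $\omega'$ with $\|e^{-\phi}\br{\zeta}^{-2}\omega'\|_{L^2}\leq\|e^{-\phi}\omega\|_{L^2}$.
\end{theorem}

Fix a radial $\rho_1\in\D(\CC)$ with integral $1$ and put $\rho=\rho_1^{\otimes d}$. Convolution with $\rho$ preserves entire functions. The fundamental solution $1/(\pi z)$ gives a function $e=(\pi z)^{-1}*(\delta-\rho_1)$, which is integrable and has compact support by the mean value property. Put $e_j=\rho_1^{\otimes(j-1)}\otimes e\otimes\delta^{\otimes(d-j)}$ and $\Theta g=\sum_je_j*\iota_jg$, where $\iota_j$ is contraction with $\partial/\partial\overline\zeta_j$. Since $\sum_j\partial e_j/\partial\overline\zeta_j=\delta-\rho$, we have
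\begin{equation}\label{smooth}
g-\rho*g=\db\Theta g+\Theta\db g.
\end{equation}

\subsection{The conditions $(\Omega)$ and (P$\Omega$)}\label{sub-omega}
For the definitions see \cite{MV,BD06}. We only need two criteria. Let $s$ be the space of rapidly decreasing sequences. If $0\to N\to E\to F\to0$ is an exact sequence of nuclear Fr\'echet spaces, $E$ satisfies $(\Omega)$, and every element of $L(s,F)$ lifts to $L(s,E)$, then $N$ satisfies $(\Omega)$ \cite{Vogt87}. This applies to $E=\E(Y\times X)^q$. Next, if $W$ is open and $S$ is a surjective operator on $\D'(W)$, then $\ker S$ satisfies (P$\Omega$) if and only if $S\otimes\operatorname{id}$ is surjective on $\D'(W\times\R)$ \cite[Proposition 8.3]{BD06}.

\section{The fundamental principle with parameters}\label{sect-res}
In this section we prove Theorem \ref{main}. Fix an exhaustion of $X$ by open convex sets $X_j\Subset X_{j+1}$, $j\in\N$. Set
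\[
H_j(\zeta)=\sup_{x\in X_j}(-x\cdot\operatorname{Im}\zeta),\qquad
\widetilde\varphi(\zeta)=\int e^{ix\cdot\zeta}\varphi(x)\,dx,\qquad
\br{Ig,\varphi}=\br{g,\widetilde\varphi}.
\]
Thus $Ig(x)=\int e^{ix\cdot\zeta}g(\zeta)$ in the weak sense.

\subsection{Estimates on a fixed convex set}
For $N\in\Z$ let $L^2_{j,N}$ be the space with norm $\|g\|_{j,N}=\|e^{H_j}\br{\zeta}^Ng\|_{L^2(\CC^d)}$. Let $H^N(X_j)$ be the space of restrictions to $X_j$ of elements of the Sobolev space $H^N(\R^d)$.

\begin{lemma}\label{step}
The following hold, with constants depending only on $j$ and $N$.
\begin{itemize}
\item[$(i)$] $I:L^2_{j,N}\to H^{N-d-1}(X_j)$ is bounded. Each $u\in H^N(X_j)$ equals $Ig$ for some $g$ with $\|g\|_{j,N}\leq C\|u\|_{H^N(X_j)}$.
\item[$(ii)$] Let $g$ be a form of degree $r$ with coefficients in $L^2_{j+2,N}$. Assume that $\db g=0$ if $r<d$, and that $Ig=0$ on $X_{j+2}$ if $r=d$. Then $g=\db g'$ with $\|g'\|_{j,N'}\leq C\|g\|_{j+2,N}$, where $N'=\min\{N-4,d(N-4)\}$.
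\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ For $\varphi\in\D(X_j)$ the mean value inequality and the Paley--Wiener estimate give
\[
\|\varphi\|_{H^{-N}}\leq C\|e^{-H_j}\br{\zeta}^{-N}\widetilde\varphi\|_{L^2}\leq C'\|\varphi\|_{H^{d+1-N}}.
\]
Both statements follow by duality.

$(ii)$ Put $M=N-4$. There is a plurisubharmonic $\phi$ with
\[
H_j+N'\log\br{\zeta}-C\leq\phi\leq H_{j+1}+M\log\br{\zeta}+C.
\]
For $M\geq0$ take $\phi=H_j+M\log\br{\zeta}$. For $M<0$ take $\phi=H_j+|M|\sum_i\psi(\delta\zeta_i)$ with small $\delta>0$, where
\[
\psi(z)=\frac12\log\Big(\Big|\frac{\sin z}{z}\Big|^2+\Big|\frac{\cos z}{z-\pi/2}\Big|^2\Big)=|\operatorname{Im}z|-\log\br{z}+O(1).
\]
Let $\omega$ be a test form of degree $d-r$. By Theorem \ref{hor}, $\omega=\omega'+\omega''$ with $\db\omega''=0$ and $\|e^{-\phi}\br{\zeta}^{-2}\omega'\|_{L^2}\leq\|e^{-\phi}\db\omega\|_{L^2}$. We claim that $\br{g,\omega''}=0$.

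If $r<d$, then $\omega''=\db\eta$ with $e^{-\phi}\br{\zeta}^{-4}\eta\in L^2$. As $e^{\phi}\br{\zeta}^4g\in L^2$, we may cut off and regularize $\eta$ and integrate by parts. If $r=d$, then $\omega''$ is entire, and $\omega''=\widetilde v$ with $v\in\E'(\overline{X_{j+1}})$ by the Paley--Wiener--Schwartz theorem. The usual regularizations $v_\varepsilon\in\D(X_{j+2})$ satisfy $\br{g,\widetilde v_\varepsilon}=0$ and $|\widetilde v_\varepsilon|\leq|\omega''|e^{\varepsilon|\operatorname{Im}\zeta|}$. Dominated convergence proves the claim.

Hence $|\br{g,\omega}|\leq C\|g\|_{j+2,N}\|e^{-\phi}\db\omega\|_{L^2}$. The Hahn--Banach theorem yields $g'$ with $\db g'=g$ and $\|e^\phi g'\|_{L^2}\leq C\|g\|_{j+2,N}$.
\end{proof}

\subsection{A resolution}
We expand in Fourier series in $y\in\TT$, with index $k\in\Z^n$. Let $\F$, $\sigma$, $\lambda$ be given by one row of the following table.
\[
\begin{array}{l|c|c}
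\F&\sigma&\lambda\\\hline
H^t(\TT;\E(X))&\br{\zeta}&2\\
H^t(\TT;\D'(X))&1&2\br{\zeta}\\
\E(\TT\times X)&\br{k}\br{\zeta}&2\\
\E(\TT;\D'(X))&\br{k}&2\br{\zeta}\\
\D'(\TT\times X)&1&2\br{k}\br{\zeta}\\
L(s,\E(\TT\times X))&\br{k}\br{\zeta}&2\br{l}
\end{array}
\]
Here $t\in\Z$ in the first two rows and $t=0$ in the others. The last space consists of the sequences in $\E(\TT\times X)$, indexed by $l\in\N$, on which each continuous seminorm grows polynomially. In that row we put $\kappa=(k,l)$, and otherwise $\kappa=k$. Write
\[
\br{k}^t\sigma^j\lambda^{-m}=v_{j,m}(\kappa)\br{\zeta}^{N_{j,m}}.
\]
Then $u=(u_\kappa)$ belongs to $\F$ if and only if
\[
\forall j\ \exists m:\quad\sum_\kappa v_{j,m}(\kappa)^2\|u_\kappa\|^2_{H^{N_{j,m}}(X_j)}<\infty.
\]
For the first two rows this is the definition. The union of the spaces $H^t(\TT;\GG(X))$ is $\D'_f(\TT;\GG(X))$, because both consist of those $u$ for which $(\br{k}^{-N}u_k)_k$ is bounded in $\GG(X)$ for some $N$.

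Define
\[
T_j=\Big\{g=(g_\kappa)\ \Big|\ \exists m:\ \sum_\kappa v_{j,m}(\kappa)^2\|g_\kappa\|_{j,N_{j,m}}^2<\infty\Big\},\qquad T=\bigcap_jT_j.
\]
We view $g$ as a distribution on $\TT\times\CC^d$ (a sequence of such in the last row). Let $\widehat T$ consist of the finite sums of derivatives, with respect to $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$, of elements of $T$. An upper index $r$ indicates forms of degree $r$.

Each $T_j$ is stable under convolution in $\zeta$ with a compactly supported measure $\mu$. Moreover, $T$ is stable under
\begin{equation}\label{stable}
g\mapsto\int w(y,\zeta,z)g(y,\zeta-z)\,d\mu(z)
\end{equation}
if every $y$-derivative of $w$ has polynomial growth in $\zeta$, uniformly in $y$ and $z$. Indeed, multiplication by $w(\cdot,\zeta,z)$ has norm $O(\br{\zeta}^{C(i)})$ on $H^i(\TT)$. If $\lambda$ contains the factor $\br{\zeta}$, this loss is absorbed by increasing $m$. Otherwise we take $i=t$ in the first row and $i=j$ in the other two, and \eqref{stable} maps $T_{j+C(i)}$ into $T_j$.

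By Lemma \ref{step}$(i)$, $I$ maps $T$ into $\F$. It transforms derivatives in $\zeta$ into multiplications by polynomials in $x$, so it also maps $\widehat T$ into $\F$. We have $I\db=0$, $I(\rho*g)=Ig$ and $I(\zeta_ig)=D_iIg$. A \emph{cycle} is a form $g$ with $\db g=0$ if its degree is less than $d$, and with $Ig=0$ if its degree is $d$.

\begin{proposition}\label{resolution}
We have $I(T)=\F$, and every cycle in $T^r$ is of the form $\db g'$ with $g'\in T^{r-1}$. Furthermore, the following sequence is exact:
\[
0\to\widehat T^0\xrightarrow{\ \db\ }\cdots\xrightarrow{\ \db\ }\widehat T^d\xrightarrow{\ I\ }\F\to0.
\]
\end{proposition}
\begin{proof}
We first show that $\operatorname{Proj}^1(T_j)_j=0$ in the sense of \cite{Wen}: given $e_j\in T_j$, $j\geq1$, there are $w_j\in T_j$ with $e_j=w_j-w_{j+1}$. Put $\omega_j=e^{H_j}\sigma^j$. For $i>j$ there are $\delta,C>0$ with
\[
\omega_j/\omega_{j-1}\geq e^{\delta|\operatorname{Im}\zeta|}\sigma,\qquad \omega_i/\omega_j\leq(\omega_j/\omega_{j-1})^C.
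\]
Let $e_j'$ be the product of $e_j$ with the indicator function of
\[
\{(\kappa,\zeta)\mid\omega_j/\omega_{j-1}\leq\lambda^{m_j}\},
\]
and put $e_j''=e_j-e_j'$. On this set $\omega_i\leq\omega_j\lambda^{Cm_j}$, so $e_j'\in T$. Outside it $\omega_{j-1}\leq\omega_j\lambda^{-m_j}$. As $\lambda\geq2$, we can choose $m_j$ so large that $\br{k}^t\omega_{j-1}e_j''$ has $L^2$-norm at most $2^{-j}$ in $(\kappa,\zeta)$. Then $w_j=\sum_{i\geq j}e_i''-\sum_{i<j}e_i'$ is as required.

Now let $g$ be a cycle in $T^r$, $1\leq r\leq d$, or let $r=d+1$ and $g\in\F$. Applying Lemma \ref{step} to each $g_\kappa$, we find $g_j\in T_j^{r-1}$ with $\db g_j=g$, respectively $Ig_j=g$ over $X_j$. By the same lemma, $g_{j+5}-g_{j+4}=\db e_j$ with $e_j\in T_j^{r-2}$. With $w_j$ as above, $G=g_{j+4}+\db w_j$ does not depend on $j$. Hence $\rho*G\in T^{r-1}$. If $r=d+1$, then $I(\rho*G)=g$. If $r\leq d$, then $\db(\rho*G+\Theta g)=g$ by \eqref{smooth}. Cycles in $T^0$ vanish by Lemma \ref{step}$(ii)$.

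Finally, if $g$ is a cycle in $\widehat T^r$, then $\rho*g$ is a cycle in $T^r$ and $g-\rho*g=\db\Theta g$.
\end{proof}

\subsection{Division with bounds}
In the next lemma $B(a,R)$ is a ball in $\CC^d$ and $\|\cdot\|_{-N}$ is the norm of $H^{-N}(\TT\times\CC^d)$.

\begin{lemma}\label{div-bounds}
Let $b_1,\dots,b_p\in A[\xi]$, and let the rows of the matrix $Q$ generate their relations over $A[\xi]$. Let $K\subseteq U$ be compact, $R>0$ and $N\in\N$. There are $N',C$ with the following property. If $a\in\CC^d$ and $g\in(H^{-N})^p$ is supported in $K\times B(a,R)$ and satisfies $Q(y,\zeta)g=0$, then there is $v$ supported in $L\times B(a,2R)$ such that
\[
b_i(y,\zeta)v=g_i\quad(1\leq i\leq p),\qquad\|v\|_{-N'}\leq C\br{a}^{N'}\|g\|_{-N}.
\]
\end{lemma}
\begin{proof}
Let $\Sigma=\CC^d\cup\{\infty\}$ be the $2d$-sphere. For large $m$ the functions $\beta_i=\br{\zeta}^{-2m}b_i$ are analytic near $L\times\Sigma$. Let $E$ be the Banach space of those elements of $H^{-N}(\TT\times\Sigma)^p$ that are supported in $K\times\Sigma$ and satisfy all local analytic relations between the $\beta_i$. By Theorem \ref{division} and a cut-off in $y$, every element of $E$ equals $(\beta_iv_0)_i$ for some distribution $v_0$ supported in $L\times\Sigma$. By Grothendieck's factorization theorem \cite[Theorem 24.33]{MV}, $v_0$ can be taken in a fixed Sobolev space, with norm at most a constant times the norm in $E$.

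The given $g$ belongs to $E$. Indeed, it vanishes near $\TT\times\{\infty\}$, and at finite points the rows of $Q$ generate the analytic relations, by flatness (Section \ref{sub-an}). Put $v=\chi(\zeta-a)\br{\zeta}^{-2m}v_0$, where $\chi\in\D(B(0,2R))$ equals $1$ on $B(0,R)$. For distributions supported over $B(a,2R)$, the spherical and Euclidean Sobolev norms are equivalent up to powers of $\br{a}$. This gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $y_0\in Y$ and let $\mathscr R=\An_{y_0}[\xi]$, where $\An_{y_0}$ is the ring of analytic germs. Use the first or second row of the table, take the union over $t$, and pass to germs at $y_0$ in the variable $y$. Since $\db$ and $I$ commute with cut-off functions in $y$, Proposition \ref{resolution} gives an exact sequence of $\mathscr R$-modules
\begin{equation}\label{germs}
0\to\mathbf T^0\to\cdots\to\mathbf T^d\xrightarrow{\ I\ }\mathbf F\to0.
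\end{equation}
Here $\mathbf F$ consists of the germs of $\D'_f(\cdot\,;\GG(X))$, and $\mathbf T^r$ is a finite power of the module $\mathbf T$ of germs of $\bigcup_t\widehat T$.

We show that $\mathbf T$ is injective, using Baer's criterion. Let $b_1,\dots,b_p$ generate an ideal of the Noetherian ring $\mathscr R$, and let a homomorphism from this ideal to $\mathbf T$ send $b_i$ to $g_i$. Choose a cube $L$ centered at $y_0$ with $b_i\in A[\xi]$, and choose $Q$ as in Lemma \ref{div-bounds}. After a cut-off in $y$, the germ $g=(g_i)$ is represented by a finite sum $\sum\partial^\alpha g_\alpha$, $g_\alpha\in T^p$, that is supported over a compact subset of $U$ and satisfies $Qg=0$.

Let $(\chi(\zeta-\nu))_{\nu\in\Z^{2d}}$ be a smooth partition of unity with $\supp\chi\subseteq B(0,R)$. There is $N$ such that, for all $\nu$,
\[
\|\chi(\cdot-\nu)g\|_{-N}\leq Cc_\nu,\qquad c_\nu=\sum_\alpha\|g_\alpha\|_{L^2(B(\nu,R);H^t(\TT))}.
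\]
Lemma \ref{div-bounds} gives $v_\nu$ with $b_iv_\nu=\chi(\cdot-\nu)g_i$. We may write $v_\nu=\sum_{|\alpha|\leq N'}\partial^\alpha v_{\nu,\alpha}$, where $v_{\nu,\alpha}$ is supported over $B(\nu,3R)$ and has norm at most $C\br{\nu}^{N'}c_\nu$ in $L^2(\CC^d;H^{-N'}(\TT))$. Each of our weights varies by a bounded factor on these balls. Hence $\sum_\nu v_{\nu,\alpha}$ belongs to the space $T$ with $t=-N'$. So $v=\sum_\nu v_\nu$ defines an element of $\mathbf T$ with $b_iv=g_i$, and $\mathbf T$ is injective.

It follows that \eqref{germs} splits, step by step from the left. Thus $I$ has an $\mathscr R$-linear right inverse $J$, and $\mathbf F$ is injective. If $f$ is compatible, then $rP\mapsto r(y,D)f$ is a well-defined homomorphism $\mathscr R^{1\times p}P\to\mathbf F$. An extension to $\mathscr R^{1\times q}$ is a solution of \eqref{eq} on $V\times X$ for some neighborhood $V$ of $y_0$. If $P(y,D)u=0$, the germ $g=Ju$ satisfies $P(y,\zeta)g=0$ and $Ig=u$. A partition of unity in $y$ gives $(i)$ and $(ii)$.
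\end{proof}

\section{Exact families and the condition $(\Omega)$}\label{sect-exact}
This section is devoted to Theorem \ref{exact}, whose hypothesis we assume throughout. Fix a cube $L$. Put $P_1=P$ and $P_2=Q$. For $2\leq l\leq d+2$ let the rows of $P_{l+1}$ generate the relations over $A[\xi]$ between the rows of $P_l$. We denote the size of $P_l$ by $p_l\times p_{l-1}$ and its transpose by $P_l^\top$.

\subsection{Complexes of polynomial matrices}
Let $\mathscr P$ be the space of tuples $\alpha=(\alpha_1,\dots,\alpha_{d+3})$ of matrices $\alpha_l:\CC[z]^{p_l}\to\CC[z]^{p_{l-1}}$, $z=(z_1,\dots,z_d)$, of degree at most $m_0=\max_l\deg P_l$. We call $\alpha$ \emph{exact} if $\ker\alpha_l=\operatorname{im}\alpha_{l+1}$ for $1\leq l\leq d+2$. For polynomial data, $|\cdot|$ denotes the sum of the moduli of all coefficients.

\begin{lemma}\label{algebra}
For each $y\in L$ the tuple $(P_l(y,z)^\top)_l$ is exact.
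\end{lemma}
\begin{proof}
Exactness for $l=1$ is the hypothesis. Over $A[\xi]$, let $M=\operatorname{coker}P_1^\top$, $B=\operatorname{im}P_1^\top$, $M'=\operatorname{coker}P_2^\top$ and $H=\ker(M'\to B)$. Write $\Tor_i(\cdot)$ for $\Tor_i^A(\cdot,\CC_y)$. By hypothesis the composition
\[
M'\otimes\CC_y\to B\otimes\CC_y\to\CC[\xi]^{p_0}
\]
is injective. The first map is onto, so both maps are injective. Injectivity of the second means that $\Tor_1(M)=0$. Hence $\Tor_i(B)=0$ for $i\geq1$, by \eqref{rigid}. Injectivity of the first now gives $H\otimes\CC_y=0$, so all $\Tor_i(H)$ vanish. Therefore $\Tor_i(M')=0$ for $i\geq1$, which is exactness for $l\geq2$.
\end{proof}

For $r\in(0,1]^d$ let $B_r$ be the Banach algebra of power series $\sum c_\beta z^\beta$ with norm $\sum|c_\beta|r^\beta$. The norm of $\alpha_l$ on $B_r^{p_l}$ is at most $|\alpha|$. The next proof uses the division algorithm of Grauert and Hironaka and the generic constancy of initial monomials; compare \cite{BM87}.

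\begin{lemma}\label{privileged}
There is a semialgebraic function $c:\mathscr P\to[1,\infty)$ with the following property. If $\alpha$ is exact, there are $r\in[1/c(\alpha),1]^d$ and linear operators $h_l:B_r^{p_l}\to B_r^{p_{l+1}}$, $0\leq l\leq d+2$, of norm at most $c(\alpha)$, such that
\begin{equation}\label{homotopy}
\alpha_{l+1}h_l+h_{l-1}\alpha_l=\operatorname{id}
\end{equation}
for $1\leq l\leq d+2$.
\end{lemma}
\begin{proof}
Order the monomials $z^\beta\mathbf e_i$ lexicographically by $(|\beta|,\beta_1,\dots,\beta_d,i)$. The initial monomial of a non-zero vector is the smallest one occurring in it. Let $\ini(\alpha_l)$ be the set of initial monomials of $\alpha_l\CC[z]^{p_l}$. By truncation, it is also the set of initial monomials of $\alpha_l\CC[[z]]^{p_l}$. By Dickson's lemma, it consists of the multiples of finitely many monomials.

Only finitely many sets $\ini(\alpha_l)$ occur for $\alpha\in\mathscr P$. To see this, let $Z\subseteq\mathscr P$ be an irreducible algebraic set, and let $\mathfrak I$ be the corresponding set for the generic matrix over the function field of $Z$. Specializing finitely many vectors shows that $\ini(\alpha_l)\supseteq\mathfrak I$ on a non-empty Zariski open subset of $Z$. The number of initial monomials of degree less than $j$ is the rank of $\alpha_l$ modulo $(z)^j$, and this rank cannot increase under specialization. So $\ini(\alpha_l)=\mathfrak I$ on that open set. Noetherian induction proves the assertion.

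Consequently there is $k$ such that each $\ini(\alpha_l)$ is generated in degrees at most $k$. For $\mu\in\ini(\alpha_l)$ of degree at most $k$, choose $\gamma_\mu$ of degree at most $k$ such that
\[
\alpha_l\gamma_\mu=\mu+(\text{a combination of larger monomials}),
\]
with $|\gamma_\mu|$ minimal. Let $c_0(\alpha)$ be the maximum of $1$ and all these $|\gamma_\mu|$. It is semialgebraic by the Tarski--Seidenberg theorem. Fix positive integers $w_1,\dots,w_d$ such that $W(z^\beta\mathbf e_i)=w\cdot\beta+i$ is strictly increasing on the monomials of degree at most $k+m_0$; one may take $w_j=b^{d+1}+b^{d+1-j}$ with $b$ large. Put
\[
\eta=(2+2|\alpha|c_0(\alpha))^{-1},\qquad r_j=\eta^{w_j},\qquad\Big\|\sum c_\nu\nu\Big\|_\eta=\sum|c_\nu|\eta^{W(\nu)}.
\]
This norm is equivalent to the norm of $B_r^{p_{l-1}}$ up to a fixed power of $\eta$, and $\|\alpha_l\gamma_\mu-\mu\|_\eta\leq\frac12\|\mu\|_\eta$.

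For each $\nu\in\ini(\alpha_l)$ choose a factorization $\nu=z^\beta\mu$ with $\mu$ as above and set $G\nu=z^\beta\gamma_\mu$. Set $G\nu=0$ for the remaining monomials, and let $\Pi$ be the projection onto their closed span. Then $\|\alpha_lG+\Pi-\operatorname{id}\|_\eta\leq\frac12$. The operator $G_l=G(\alpha_lG+\Pi)^{-1}$ has norm at most $c_0(\alpha)$ times a fixed power of $1/\eta$. No monomial of $\ini(\alpha_l)$ occurs in $F-\alpha_lG_lF$. Hence $\alpha_lG_lF=F$ whenever $F\in B_r^{p_{l-1}}\cap\alpha_l\CC[[z]]^{p_l}$.

An exact $\alpha$ remains exact over $\CC[[z]]$, by flatness. Thus $h_0=G_1$ and $h_l=G_{l+1}(\operatorname{id}-G_l\alpha_l)$ satisfy \eqref{homotopy}. We may take for $c(\alpha)$ a fixed power of $2+|\alpha|+c_0(\alpha)$.
\end{proof}

\subsection{Homotopy operators of polynomial growth}
The function $c$ need not be locally bounded. We now remedy this by a perturbation argument, and then use analyticity to control the growth at infinity.

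Let $\Delta(R)$ be the polydisc of radius $R$ about $0$ in $\CC^d$, and let $\HH$ be the Hilbert space of square integrable holomorphic functions on $\Delta(1)$. A \emph{symbol of size $(\varepsilon,m)$} is a smooth function $K(y,a,z)$ on
\[
\{(y,a,z)\mid y\in U,\ a\in\CC^d,\ z\in\Delta(\varepsilon\br{a}^{-m})\},
\]
with values in some $L(\HH^{i},\CC^{j})$, that is holomorphic in $z$ and all of whose derivatives in $(y,a)$ have polynomial growth in $a$, uniformly in $y$ and $z$. We regard $K(y,a)$ as an operator from $\HH^i$ to bounded holomorphic functions of $z$. Let $\alpha_l(y,a)$ denote multiplication by $P_l(y,a+z)^\top$.

\begin{lemma}\label{tempered}
Given $(\varepsilon,m)$, there are $(\varepsilon',m')$ and linear operators
\[
h_l(y,a):H^\infty(\Delta(\varepsilon\br{a}^{-m}))^{p_l}\to H^\infty(\Delta(\varepsilon'\br{a}^{-m'}))^{p_{l+1}},\qquad0\leq l\leq d+1,
\]
between spaces of bounded holomorphic functions, such that \eqref{homotopy} holds on the smaller polydisc for $1\leq l\leq d+1$, and $h_lK$ is a symbol for every symbol $K$ of size $(\varepsilon,m)$ with $p_l$ components.
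\end{lemma}
\begin{proof}
For $\pi=(y,a,\tau)\in L\times\CC^d\times(0,1]$ the tuple $\alpha^\pi=(P_l(y,a+\tau z)^\top)_l$ is exact, by Lemma \ref{algebra}. Define
\[
c^*(\pi)=\inf\big\{c(\alpha^{\pi'})\ \big|\ \pi'\in L\times\CC^d\times(0,1],\ \ |\alpha^\pi-\alpha^{\pi'}|\,c(\alpha^{\pi'})<1/8\big\}.
\]
This function is globally subanalytic. It is locally bounded, since $c^*\leq c(\alpha^{\pi'})$ near $\pi'$. Its supremum over $\{y\in L,\ |a|\leq R,\ 1/R\leq\tau\leq1\}$ is therefore a finite, increasing, globally subanalytic function of $R$. Thus, for some $C$,
\[
c^*(\pi)<\Gamma(\pi):=C(\br{a}/\tau)^C.
\]

Fix $\pi$. Choose $\pi'$ as in the infimum with $c(\alpha^{\pi'})<\Gamma(\pi)$, and let $r$ and $h_l$ be given by Lemma \ref{privileged} for $\alpha^{\pi'}$. If $\alpha\in\mathscr P$ is a complex with $|\alpha-\alpha^\pi|\leq1/(8\Gamma(\pi))$, then
\[
S_l=\alpha_{l+1}h_l+h_{l-1}\alpha_l,\qquad1\leq l\leq d+2,
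\]
is within distance $1/2$ of the identity. Since $S_l\alpha_{l+1}=\alpha_{l+1}S_{l+1}$, the operators $S_{l+1}^{-1}h_l$ satisfy \eqref{homotopy} for $\alpha$ and $1\leq l\leq d+1$. They are smooth in $\alpha$, and each derivative is bounded by a constant times a power of $\Gamma(\pi)$.

Put $\tau(a)=\varepsilon_0\br{a}^{-m}$, with $\varepsilon_0\leq1$ so small that $2\tau(a)<\varepsilon\br{a'}^{-m}$ for $|a-a'|\leq1$. Apply the construction to $\pi=(y,a,\tau(a))$ and $\alpha=\alpha^{(y',a',\tau(a))}$. This is allowed for $(y',a')$ in the ball of radius $\delta\br{a}^{-M}$ about $(y,a)$ in $L\times\CC^d$, where $\delta\leq1$ and $M$ are fixed. After undoing the dilation, we obtain on this ball homotopy operators from functions on $\Delta(2\tau(a))$ to functions on $\Delta(\tau(a)/\Gamma(\pi))$. By Cauchy's estimates, all their derivatives in $(y',a')$ are polynomially bounded in $a$.

There is a partition of unity subordinate to such balls, with bounded overlap and polynomially bounded derivatives \cite[Theorem 1.4.10]{HorI}. Since \eqref{homotopy} is preserved under convex combinations, patching the local operators proves the lemma.
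\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
We first construct forms $K_k,V_k,W_k,W_k'$ of degree $k$ in the variable $a$, for $0\leq k\leq d$, whose coefficients are symbols. Let $K_0$ and $W_0'$ be evaluation at $z\in\Delta(1/2)$ on $\HH^p$ and $\HH^q$, respectively. Then
\begin{equation}\label{induction}
\db K_k=0,\qquad\alpha_{k+1}K_k=W_k'\alpha_1
\end{equation}
holds for $k=0$. Here $\db$ acts on $a$, and on the right $\alpha_1$ is an operator $\HH^p\to\HH^q$. Assume \eqref{induction}. Take the operators of Lemma \ref{tempered} for a common size of $K_k$ and $W_k'$, and put
\[
V_k=h_{k+1}K_k,\qquad W_k=h_kW_k',\qquad K_{k+1}=\db V_k,\qquad W_{k+1}'=-\db W_k.
\]
By \eqref{homotopy}, $K_k=\alpha_{k+2}V_k+W_k\alpha_1$. The $\alpha_l$ are holomorphic in $a$, so applying $\db$ gives \eqref{induction} for $k+1$.

For a symbol $K$ and a smooth function $\psi(y,\zeta)$ that is entire in $\zeta$, set $K[\psi](y,a)=K(y,a,0)\psi(y,a+\cdot)$. Then $K_0[\psi]=\psi$ and
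\begin{equation}\label{chain}
K_k[\psi]=P_{k+2}^\top V_k[\psi]+W_k[P^\top\psi],\qquad K_{k+1}[\psi]=\db\big(V_k[\psi]\big).
\end{equation}

Now let $\F$ be any space of the table in Section \ref{sect-res}. Let $f\in\F^p$ be supported over a compact subset of $U$ and satisfy $Q(y,D)f=0$. By Proposition \ref{resolution}, $f=Ig_0$ with $g_0\in(T^d)^p$. As $P_2g_0$ is a cycle and $P_{l+1}P_l=0$, the same proposition successively yields $g_k\in(T^{d-k})^{p_{k+1}}$ with
\[
P_{k+2}\,g_k=\db g_{k+1}\quad(0\leq k\leq d),\qquad g_{d+1}=0.
\]
Using a cut-off in $y$ at each step, we take all $g_k$ supported over a compact subset of $U$.

Let $\varphi\in\D(U\times X)^p$ and $\psi=\widetilde\varphi$. There is $j$ such that all derivatives of the forms in \eqref{chain} are $O(e^{H_j(a)}\br{a}^{-N})$ for every $N$. We may therefore pair them with the $g_k$, in the variables $(y,a)$, and integrate by parts:
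\[
\br{g_k,K_k[\psi]}=\pm\br{g_{k+1},K_{k+1}[\psi]}+\br{g_k,W_k[P^\top\psi]}.
\]
Hence, with signs depending only on $k$ and $d$,
\begin{equation}\label{formula}
\br{f,\varphi}=\br{g_0,\psi}=\sum_{k=0}^d\pm\br{g_k,W_k[P^\top\psi]}.
\end{equation}
By the Riesz representation theorem,
\[
W_k[\Psi](y,a)=\int w_k(y,a,z)\Psi(y,a+z)\,dz
\]
with $w_k(y,a,\cdot)\in L^2(\Delta(1))$. For entire $\Psi$ we may convolve $w_k$ with $\rho$ in $z$. Then $w_k$ has $z$-support in a fixed compact set, and its $y$-derivatives have polynomial growth in $a$, uniformly in $y$ and $z$. Substituting $\zeta=a+z$ and using \eqref{stable}, we see that the right side of \eqref{formula} equals $\br{g,P^\top\psi}$ for some $g\in T^q$ that is independent of $\varphi$ and supported over a compact subset of $U$. Thus $u=Ig\in\F^q$ solves \eqref{eq}.

A partition of unity on $Y$ now gives solvability in the three spaces of the theorem, and also in $L(s,\E(Y\times X))$. So $P(y,D)$ maps $\E(Y\times X)^q$ onto the Fr\'echet space $\ker Q(y,D)$, and every operator from $s$ into this space lifts. By Section \ref{sub-omega}, the kernel of $P(y,D)$ satisfies $(\Omega)$.
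\end{proof}

\section{Distributions of infinite order and counterexamples}\label{sect-dist}
\subsection{Distributions of infinite order}
\begin{proof}[Proof of Theorem \ref{dist}]
$(i)$ Consider the product of the non-zero real and imaginary parts of the coefficients of $P$ and of their non-zero differences. By resolution of singularities \cite[Corollary 4.9]{BM88}, there are an analytic manifold $Z$ and a proper surjective analytic map $\pi:Z\to Y$, a local isomorphism on a dense open set, such that the pull-back of this product is locally a monomial times a unit. The pulled back real and imaginary parts are then locally totally ordered by divisibility \cite[Lemma 4.7]{BM88}. So, locally on $Z$,
\[
P(\pi(z),\xi)=b(z)P_0(z,\xi),
\]
where $b\not\equiv0$ is analytic and $P_0(z,\cdot)\neq0$ for every $z$. Multiplication by $b$ is surjective on distributions by Theorem \ref{division}, and $P_0(z,D)$ is surjective by Theorem \ref{exact} with $Q=0$. Hence $P(\pi(z),D)$ is surjective on $\D'(Z\times X)$.

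The map $\Phi=\pi\times\operatorname{id}_X$ is analytic, proper, surjective and generically submersive. By Glaeser's composite function theorem \cite{Gla,BM82}, the injective map $\Phi^*:\E(Y\times X)\to\E(Z\times X)$ has closed range. So $\Phi_*$ maps $\E'(Z\times X)$ onto $\E'(Y\times X)$. Using a partition of unity on $Y\times X$ and pulled back cut-off functions, we see that it also maps $\D'(Z\times X)$ onto $\D'(Y\times X)$. As $\Phi_*P(\pi(z),D)=P(y,D)\Phi_*$, the operator $P(y,D)$ is surjective. The same holds with $Y\times\R$ in place of $Y$, which gives (P$\Omega$) by Section \ref{sub-omega}.

$(ii)$ We work near $y_0=0$. Let $\mathscr R=\An_0[\xi]$ and let $\mathbf D$ be the module of germs at $y=0$ of $\D'(\cdot\times X)$. As in the proof of Theorem \ref{main}, it suffices to show that $\Ext^1_{\mathscr R}(M,\mathbf D)=0$ for every finitely generated $M$. Such a module has a finite filtration whose quotients either are annihilated by $y$ or have no $y$-torsion. We treat these two cases.

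Multiplication by $y$ is surjective on $\mathbf D$, with kernel $\delta\otimes\D'(X)$. Hence, if $yM=0$,
\[
\Ext^1_{\mathscr R}(M,\mathbf D)=\Ext^1_{\CC[\xi]}(M,\D'(X)),
\]
and this vanishes by the theorem of Ehrenpreis, Malgrange and Palamodov.

If $M$ has no $y$-torsion, it is torsion-free over $\An_0$. For a small interval $L$ we have $M=M_A\otimes_A\An_0$ with a finitely generated $A[\xi]$-module $M_A$. Dividing $M_A$ by its $A$-torsion does not change $M$, so we may assume that $M_A$ is torsion-free over $A$. Since $n=1$, this gives $\Tor_1^A(M_A,\CC_y)=0$ for all $y\in L$. The first two matrices of a free resolution of $M_A$ therefore satisfy the hypothesis of Theorem \ref{exact}, and that theorem gives $\Ext^1_{\mathscr R}(M,\mathbf D)=0$.

$(iii)$ We may assume that $0\in Y$. Put $w=y_1+iy_2$, and let $(x_j)$ be a sequence in $X$ that leaves every compact set. Consider the system
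\[
wu=0,\qquad\Delta_xu=f,\qquad f=\sum_j\partial_{\overline w}^{\,j}\delta(y_1,y_2)\otimes\delta_{x_j}.
\]
The relations between $w$ and $|\xi|^2$ are generated by $(|\xi|^2,-w)$, and $wf=0$. So the data are compatible. Suppose that $u$ is a solution. Let $\theta=\theta_1(y_1,y_2)\theta_2(y_3,\dots,y_n)\in\D(Y)$, with $\theta_1=1$ near $0$ and $\int\theta_2=1$, and put $u_j=\br{u,\overline w^{\,j}\theta}\in\D'(X)$. Then $\Delta u_j=(-1)^jj!\,\delta_{x_j}$.

Fix a ball $B\Subset X$. The distribution $u$ is supported in $\{w=0\}$ and has finite order near $\supp\theta\times\overline B$. Thus $u_j=0$ on $B$ for large $j$ \cite[Theorem 2.3.3]{HorI}. Since $u_j$ is harmonic on the connected set $X\setminus\{x_j\}$, it is supported at $x_j$. This is impossible, because $|\xi|^2$ does not divide a non-zero constant.
\end{proof}

\subsection{The hypotheses of Theorem \ref{exact}}
For a single operator, Tr\`eves only needs smooth coefficients. For systems, analyticity cannot be weakened to smoothness.

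\begin{example}
Let $Y=X=\R$, and let $b(y)=e^{-1/y^2}$, $b(0)=0$. Put $P=(y\xi-1,\,b)^\top$ and $Q=(b,\,1-y\xi)$. For each $y$ the entries of $P$ generate the unit ideal, so $Q$ generates their relations. The smooth vector $f=(0,\,b^{1/2}e^{ix/y})^\top$ satisfies $Q(y,D)f=0$. A solution of \eqref{eq} must equal $b^{-1/2}e^{ix/y}$ for $y\neq0$. This function does not extend to a distribution on $\R^2$. Indeed, take non-zero, non-negative $\varphi\in\D((1,2))$ and $\psi\in\D(\R)$. Its values on $\varphi(y/\varepsilon)\psi(x)e^{-ix/y}$ grow faster than every power of $1/\varepsilon$, whereas the $C^N$-norms of these test functions grow polynomially.
\end{example}

Analytic matrices have closed range on $\E(Y)$ \cite{MalI}, and constant coefficient systems have closed range on $\E(X)$. In contrast with Theorem \ref{main}, these two facts have no common extension. The operator $L_1L_2$ below is modeled on Katzman's example in local cohomology \cite{Kat}.

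\begin{proposition}
Let $Y=\R^3$, $X=\R^2$ and $\partial_j=\partial/\partial x_j$. Put $\vartheta=e^{iy_3}$, $L_1=y_1\partial_1-y_2\partial_2$ and $L_2=y_1\partial_1-\vartheta y_2\partial_2$. The operator
\[
S:\E(Y\times X)^2\to\E(Y\times X)^3,\qquad S(u,v)=(\partial_1v-y_2v,\ \partial_2v,\ L_1L_2u-y_1y_2v)
\]
does not have closed range.
\end{proposition}
\begin{proof}
Put $z_1=y_2x_1$ and $z_2=y_1x_2$. If $S(u,v)=0$, then $v=c(y)e^{z_1}$. Fix $y_3$ with $\vartheta\neq1$ and write $c_0=c(0,0,y_3)$. Give $y_1^ay_2^bx_1^ix_2^j$ the bidegree $(a-j,b-i)$. Both $L_1$ and $L_2$ raise it by $(1,1)$. The part of bidegree $(0,0)$ of the Taylor series of $y_1y_2u$ at the origin is a formal series $F(z_1,z_2)$. It is divisible by $z_1z_2$ and satisfies
\[
(\partial_{z_1}-\partial_{z_2})(\partial_{z_1}-\vartheta\partial_{z_2})F=c_0e^{z_1}.
\]
Its homogeneous part of degree $k\geq2$ therefore has the form
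\[
F_k=c_0z_1^k/k!+\beta_k(z_1+z_2)^k+\beta_k'(\vartheta z_1+z_2)^k.
\]
Divisibility by $z_1z_2$ means that
\begin{equation}\label{divisors}
\beta_k'=-\beta_k,\qquad c_0/k!=(\vartheta^k-1)\beta_k.
\end{equation}
So $c_0=0$ if $\vartheta$ is a root of unity. By density, the continuous seminorm
\[
\nu(u,v)=\sup_{0\leq y_3\leq2\pi}|v((0,0,y_3),0)|
\]
vanishes on $\ker S$. If $S$ had closed range, the open mapping theorem would give $\nu(u,v)\leq C\|S(u,v)\|_{C^m(K)}$ for some $C$, some $m\geq2$ and some compact $K$.

Choose an open interval $J\subseteq(0,2\pi)$ on which $\vartheta^k\neq1$ for $1\leq k\leq m$. For $y_3\in J$ solve \eqref{divisors} with $c_0=1$, and put $u=(y_1y_2)^{-1}\sum_{k=2}^mF_k$ and $v=e^{z_1}$. These functions are smooth, and $S(u,v)$ vanishes to order $m+1$ at $y_1=y_2=0$. Multiply $(u,v)$ by $\theta(y_3)\chi(y_1/\varepsilon,y_2/\varepsilon)$, where $\theta\in\D(J)$, $\max|\theta|=1$, $\chi\in\D(\R^2)$ and $\chi(0)=1$. This commutes with $S$. The resulting pairs have $\nu=1$, while their images are $O(\varepsilon)$ in $C^m(K)$, a contradiction.
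\end{proof}

Our results leave two questions open.

\begin{problem}
Let $P\in\An(Y)[\xi]^{p\times q}$.
\begin{itemize}
\item[$(i)$] If $n\geq2$, for which $P$ is \eqref{eq} solvable for all compatible $f\in\D'(Y\times X)^p$?
\item[$(ii)$] For which $P$ does $P(y,D)$ have closed range on $\E(Y\times X)^q$, and does its kernel then satisfy $(\Omega)$?
\end{itemize}
\end{problem}

\noindent By Theorem \ref{main}, the equation in $(i)$ is always solvable on $Y\times X'$ for open convex $X'\Subset X$. The only remaining obstruction is therefore the derived projective limit of the spaces of zero solutions over these sets.

\end{document}
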